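\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newcommand{\tdiv}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\alb}{\operatorname{alb}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Integral points in orbits over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silverman proved that an orbit of a rational function of degree at least two contains only finitely many integers, unless the second iterate is a polynomial. We prove an analogue over function fields of characteristic zero for \'etale endomorphisms of smooth varieties of any dimension. A dense orbit contains only finitely many points that are integral with respect to a divisor with dense backward orbit, unless the system has a quotient defined over the constants. Moreover, the number of places at which the $n$-th point meets the divisor tends to infinity, unless the orbit has bounded height in a quotient along an arithmetic progression. For ramified endomorphisms, the same statements hold outside sets of $n$ of density zero. We also classify the hypersurfaces in a normal variety which are disjoint from all their images under an automorphism: they are unions of fibers of an equivariant morphism to a curve.
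\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This note extends Silverman's theorem on integral points in orbits \cite{Sil} to varieties of arbitrary dimension over function fields of characteristic zero. We obtain finiteness for \'etale maps, which include all automorphisms. For ramified maps we obtain only that the integral points have density zero. Our main tool is the logarithmic derivative, which turns integrality into a Zariski-closed condition on tuples of tangent vectors.

Throughout, $k$ is an algebraically closed field of characteristic zero, varieties are geometrically integral and quasi-projective, and density refers to the Zariski topology unless we speak of integers. Let $f$ be a dominant endomorphism of a smooth variety $X$, and let $D$ be a nonzero effective divisor on $X$. A \textit{progression} is a set $\{n_0+aj\mid j\geq 0\}$ with $n_0\geq0$ and $a\geq 1$. We call a set of nonnegative integers \textit{negligible} if it is
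\begin{itemize}
\item finite, when $f$ is \'etale;
\item of upper Banach density zero, when $f$ is not \'etale.
\end{itemize}
``Almost all'' means all outside a negligible set. A \textit{quotient} of $(X,f)$ is a dominant rational map $\pi:X\dashrightarrow Y$ to a projective variety, such that $\pi\circ f^a=\bar f\circ\pi$ for some $a\geq1$ and some rational self-map $\bar f$ of $Y$. It is \textit{adapted to $D$} if some rational function on $Y$ has as its divisor on $X$ a nonzero integral combination of the divisors $(f^i)^*D$. This forces $\dim Y>0$.

Suppose first that $X$, $f$ and $D$ are defined over the function field $K=k(B)$ of a smooth projective curve. Let $x\in X(K)$, and put $x_n=f^n(x)$. Over a dense open set $B_0\subset B$, we can extend $X$ to a smooth model $\mathcal X\to B_0$, the map $f$ to an endomorphism of $\mathcal X$, and $x$ to a section. Let $\mathcal D$ be the closure of $D$, and set
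$$\omega(n)=\#\{b\in B_0\mid x_n(b)\in\mathcal D\}.$$
A different model changes $\omega$ by a bounded amount. For a finite set $S\supset B\setminus B_0$, the point $x_n$ is \textit{$S$-integral} if $x_n(b)\notin\mathcal D$ for all $b\notin S$.

\begin{thm}\label{main}
Assume that the orbit $\{x_n\}_{n\geq0}$ and the backward orbit $\bigcup_{n\geq0}f^{-n}(D)$ are both dense in $X$.
\begin{itemize}
\item[(i)] Either $\{n\mid\omega(n)\leq M\}$ is negligible for every $M$, or there is a quotient $\pi$ adapted to $D$ such that the points $\pi(x_n)$ have bounded height for almost all $n$ in a progression.
\item[(ii)] Either $\{n\mid x_n\text{ is $S$-integral}\}$ is negligible for every $S$, or there is a quotient $\pi:X\dashrightarrow Y_0\times_kK$ adapted to $D$, with $Y_0$ and $\bar f$ defined over $k$, such that $\pi(x_n)\in Y_0(k)$ for almost all $n$ in a progression.
\end{itemize}
\end{thm}

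The hypothesis on $D$ corresponds to Silverman's condition that the second iterate is not a polynomial. The second alternatives do occur over $K=k(t)$. For (i), take $f(z)=z+1$, $D=\{0\}$ and $x=t$. For (ii), take $f(u,v)=(tu,tu+tv)$, $D=\{v=0\}$ and $x=(1,1)$; then $x_n=(t^n,(n+1)t^n)$ and $\pi=v/u$.

Over number fields, the problem in higher dimension was studied by Yasufuku \cite{Yas} under Vojta's conjecture, and by Levin and Yasufuku \cite{LY} on $\mathbb P^2$ under the Lang--Vojta conjecture; see also \cite[Problem 1.1]{GN}. The unconditional criteria of \cite{Yas,GN} that come from the subspace theorem require a pullback of $D$ with many components in general position. Over function fields, where Vojta's conjecture is also open, the case of $\mathbb P^1$ is treated in \cite{HSW}.

The closest result we know for arbitrary dynamical systems is due to Bell, Chen and Hossain \cite{BCH}. They show that the $n$ for which a rational function takes at $x_n$ a value in a given finitely generated group form finitely many progressions and a set of density zero. That last set can be infinite, even for $z\mapsto z+1$. Theorem \ref{main} has no such set when $f$ is \'etale, it concerns a single divisor instead of the zeros and poles of a function, and in (i) the places may vary with $n$.

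Part (ii) is a case of a geometric statement, in which the section is replaced by a variety of any dimension.

\begin{thm}\label{geom}
Let $X$, $f$ and $D$ be defined over $k$. Let $\varphi:Z\to X$ be a morphism from a smooth variety, and put $\varphi_n=f^n\circ\varphi$.
\begin{itemize}
\item[(i)] The set $\{n\mid\varphi_n(Z)\cap D=\emptyset\}$ differs by a negligible set from a finite, possibly empty, union of progressions.
\item[(ii)] Assume that $\bigcup_n\varphi_n(Z)$ and $\bigcup_nf^{-n}(D)$ are dense in $X$. Either $\bigcup_{n\in I}\varphi_n^{-1}(D)$ is dense in $Z$ for every non-negligible set $I$, or there is a quotient $\pi$ adapted to $D$ such that $\pi\circ\varphi_n$ is constant for almost all $n$ in a progression.
\end{itemize}
\end{thm}

Saleh and Yap \cite[Question 1.9]{SY} ask about the unions of the intersections $f^n(V)\cap W$ along infinite sequences of $n$. Applied to $f^{-1}$, part (ii) treats the case where $f$ is an automorphism and $V$ is a hypersurface. When $Z$ is an open subset of $D$ itself, the quotient must be a curve:

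\begin{thm}\label{return}
Let $\sigma$ be an automorphism of a normal variety $X$ over $k$, let $D$ be a non-periodic prime divisor, and let $I$ be an infinite set of positive integers. Assume that $\bigcup_{n\in I}D\cap\sigma^{-n}(D)$ is not dense in $D$. Then there are a dominant rational map $\pi:X\dashrightarrow C$ to a smooth projective curve which contracts $D$, an automorphism $\tau$ of $C$ of infinite order, and an integer $a\geq1$, such that $\pi\circ\sigma^a=\tau\circ\pi$. If $I$ consists of all positive integers, one can take $a=1$.
\end{thm}

Lesieutre and Litt \cite{LL} proved this for smooth projective $X$, with the union taken over all $n\neq0$.

Following Bell and Rogalski \cite{BR}, call a closed set $D$ \textit{lonely} if $\sigma^n(D)\cap D=\emptyset$ for all $n\neq0$. Lonely subsets of affine varieties are part of the data in their classification of simple $\mathbb Z$-graded rings. They ask which subsets are lonely, and they determine the lonely hypersurfaces for translations with dense orbits on $\mathbb G_m^d$ and $\mathbb G_a\times\mathbb G_m^{d-1}$. We determine them for every automorphism.

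\begin{thm}\label{lonely}
Let $\sigma$ be an automorphism of a normal variety $X$ over $k$, and let $D\neq\emptyset$ be a closed subset of pure codimension one. Then $D$ is lonely if and only if there are a surjective morphism $\pi:X\to C$ to a smooth curve and an automorphism $\tau$ of $C$ such that:
\begin{itemize}
\item $\pi\circ\sigma=\tau\circ\pi$;
\item $D=\pi^{-1}(\Sigma)$, where $\Sigma$ is a finite set of points whose $\tau$-orbits are infinite and pairwise distinct.
\end{itemize}
The curve $C$ is then $\mathbb P^1$, $\mathbb A^1$, $\mathbb G_m$ or an elliptic curve.
\end{thm}

For proper $X$, the morphism exists for any infinite family of disjoint connected divisors, by theorems of Totaro \cite{Tot}, Pereira \cite{Per}, and Bogomolov, Pirutka and Silberstein \cite{BPS}. For affine $X$ this fails \cite{BPS}, so the automorphism has to be used.

\section{Orbits which avoid a divisor}

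This section contains the proofs of Theorems \ref{main} and \ref{geom}, which have two steps. We first show that if the orbit avoids $D$ at a non-negligible set of times, it does so along a progression. The use of logarithmic derivatives to place a group of units inside a finite-dimensional object is familiar from Buium's work \cite{Bui}, and the dynamical Mordell--Lang theorem was applied to infinitesimal data by Lesieutre and Litt \cite{LL}. We then apply the unit equation to consecutive terms of the progression, as in \cite[\S3]{BCH}.

Until the proof of Theorem \ref{main}, we use the notation of Theorem \ref{geom}. We also write $D$ for the support of $D$.

\subsection{Return sets and divisor classes}

Negligible sets are stable under finite unions and translations, and no progression is negligible. We call a set \textit{regular} if it is the union of finitely many progressions and a negligible set. A regular set which is not negligible contains a progression. We use two known cases of the dynamical Mordell--Lang problem.

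\begin{thm}\label{DML}
Let $W$ be a variety over a field $F$ of characteristic zero, $\Phi$ an endomorphism of $W$, $w\in W(F)$, and $V\subset W$ a closed subset. Then $\{n\mid\Phi^n(w)\in V\}$ is the union of finitely many progressions and a set of upper Banach density zero. If $\Phi$ is \'etale, the latter set can be taken finite.
\end{thm}

The first assertion is proved in \cite{BGT15}; see also \cite{Gig,Pet}. The second is the theorem of Bell, Ghioca and Tucker \cite{BGT10} when $F=\mathbb C$. The general case follows by embedding a finitely generated field of definition into $\mathbb C$.

\begin{lemma}\label{generic}
Assume that $\bigcup_n\varphi_n(Z)$ is dense. For every closed $V\subsetneq X$, the set $\{n\mid\varphi_n(Z)\subset V\}$ is negligible. In particular, for $y\in k(X)^*$, the rational function $y\circ\varphi_n$ is defined and nonzero for almost all $n$.
\end{lemma}

\begin{proof}
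The set is regular, by Theorem \ref{DML} applied to the point of $X(k(Z))$ given by $\varphi$. Suppose that it contains a progression $\{n_0+aj\}$. Then $\bigcup_n\varphi_n(Z)$ lies in the union of the sets $f^i(V)$ with $0\leq i<a$ and the sets $\varphi_n(Z)$ with $n<n_0$. The former are not dense, for reasons of dimension. The latter are not dense either, because $f$ is dominant and $\varphi_{n_0}$ is not. This is a contradiction.
\end{proof}

The next lemma is valid over any ground field.

\begin{lemma}\label{indep}
If $\bigcup_nf^{-n}(D)$ is dense, then $R(f^*)D$ is a nonzero divisor for every nonzero $R\in\mathbb Z[T]$.
\end{lemma}

\begin{proof}
Put $V_r=\bigcup_{i\leq r}f^{-i}(D)$, a proper closed subset. If $f^{-(r+1)}(D)\subset V_r$, then $f^{-1}(V_r)\subset V_r$, and $V_r$ contains the whole backward orbit. This is excluded, so each $(f^{r+1})^*D$ has a component which occurs in none of the preceding divisors.
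\end{proof}

The classes of these divisors, on the other hand, are always dependent.

\begin{lemma}\label{pic}
There is a monic $Q\in\mathbb Z[T]$ such that $Q(f^*)=0$ on $\Pic X$.
\end{lemma}

\begin{proof}
Let $\bar X$ be a smooth projective compactification, with Albanese morphism $\alb:\bar X\to A$. Let $G\subset\Pic X$ be the image of $\Pic^0\bar X=\alb^*\Pic^0A$. The group $\Pic X/G$ is a quotient of the N\'eron--Severi group of $\bar X$, so it is finitely generated.

The morphism $\alb\circ f:X\to A$ extends to $\bar X$. It is therefore the composite of $\alb$, an endomorphism $\lambda$ of $A$, and a translation. Translations act trivially on $\Pic^0A$, so $f^*$ preserves $G$ and acts on it through the dual endomorphism $\hat\lambda$. Now $\hat\lambda$ satisfies a monic integral polynomial, and so does the action of $f^*$ on $\Pic X/G$. We take for $Q$ the product of the two.
\end{proof}

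This allows us to make $D$ principal without losing the endomorphism.

\begin{prop}\label{torsor}
There are an integer $c\geq0$, a torsor $p:\tilde X\to X$ under a split torus, an endomorphism $\tilde f$ of $\tilde X$, and a regular function $s$ on $\tilde X$, such that
$$p\circ\tilde f=f\circ p\qquad\text{and}\qquad\tdiv(s)=p^*(f^c)^*D.$$
If $f$ is \'etale, then so is $\tilde f$.
\end{prop}

\begin{proof}
After multiplying by $T-1$, we can write the polynomial of Lemma \ref{pic} as $T^c(T^e-\sum_{i<e}r_iT^i)$, with $e\geq1$ and $r_0\neq0$. Put $L_i=(f^{c+i})^*\mathcal O(D)$, and fix an isomorphism $L_e\simeq\bigotimes_{i<e}L_i^{\otimes r_i}$.

Let $\tilde X$ be the variety of tuples $(x,v_0,\dots,v_{e-1})$, where $v_i$ is a nonzero vector in the fiber $L_i(x)$. Since $L_i(f(x))=L_{i+1}(x)$, we can define
$$\tilde f(x,v_0,\dots,v_{e-1})=\Big(f(x),v_1,\dots,v_{e-1},\bigotimes_{i<e}v_i^{\otimes r_i}\Big).$$
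Locally over $X$, the induced map $\tilde X\to f^*\tilde X$ is an isogeny of $\mathbb G_m^e$ of degree $|r_0|$ followed by a translation. It is thus \'etale, and $\tilde f$ is \'etale whenever $f$ is. Finally, let $s$ be the canonical section of $L_0$ divided by $v_0$.
\end{proof}

\subsection{Logarithmic derivatives}

We regard both rational functions and rational $1$-forms on $Z$ as rational functions on the total space $TZ$ of the tangent bundle.

\begin{lemma}\label{dep}
Let $W$ be a smooth variety over $k$ with an endomorphism $\Phi$, which is \'etale if $f$ is. Let $\psi:Z\to W$ be a morphism, let $s$ be a regular function on a dense open set $U\subset W$, and put $s_n=s\circ\Phi^n\circ\psi$. Fix $\alpha_j,\beta_j,\gamma_j\in k(TZ)$ for $1\leq j\leq r$. Then there is a regular set $N$ with the following property. For every $n$ such that $\Phi^n\psi(Z)$ meets $U$, the $r$ functions
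\begin{equation}\label{forms}
\alpha_j\,ds_n+\beta_j\,s_n+\gamma_j
\end{equation}
are linearly dependent over $k$ if and only if $n\in N$.
\end{lemma}

\begin{proof}
Let $F$ be the function field of $(TZ)^r$, and let $\xi_1,\dots,\xi_r\in TZ(F)$ be the points given by the projections. Functions $E_1,\dots,E_r\in k(TZ)$ are linearly independent over $k$ exactly when their matrix of values at some $r$ points of $TZ(k)$ is invertible. So they are dependent exactly when $\det(E_j(\xi_i))=0$ in $F$.

Let $V\subset(TW)^r_F$ be the closure of the set of $(\eta_1,\dots,\eta_r)\in(TU)^r_F$ such that
$$\det\big(\alpha_j(\xi_i)\,ds(\eta_i)+\beta_j(\xi_i)\,s(\eta_i)+\gamma_j(\xi_i)\big)=0.$$
Let $\Psi$ be the endomorphism of $(TW)^r$ which is the tangent map $T\Phi$ on each factor. If $\Phi$ is \'etale, then $T\Phi$ is a base change of $\Phi$, so $\Psi$ is \'etale. Put $w=(T\psi(\xi_1),\dots,T\psi(\xi_r))$. By Theorem \ref{DML}, the set $N=\{n\mid\Psi^n(w)\in V\}$ is regular.

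If $\Phi^n\psi(Z)$ meets $U$, then $\Psi^n(w)$ lies in $(TU)^r(F)$. By the chain rule, $s$ and $ds$ take the values $s_n(\xi_i)$ and $ds_n(\xi_i)$ on its $i$-th coordinate. Hence $\Psi^n(w)\in V$ if and only if the functions \eqref{forms} are dependent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}(i)]
Take $\tilde X$, $\tilde f$, $s$ and $c$ from Proposition \ref{torsor}. Let $\tilde Z=Z\times_X\tilde X$, with projection $\psi:\tilde Z\to\tilde X$, and put $s_n=s\circ\tilde f^n\circ\psi$. The variety $\tilde Z$ is smooth and surjects onto $Z$, so $\varphi_{n+c}(Z)\cap D=\emptyset$ if and only if $s_n$ is a unit on $\tilde Z$.

The group $\mathcal O(\tilde Z)^*/k^*$ is finitely generated, since it embeds into the group of divisors supported on the boundary of a smooth compactification. Therefore the forms $du/u$, for $u\in\mathcal O(\tilde Z)^*$, span a finite-dimensional space over $k$. Let $\theta_1,\dots,\theta_r$ be a basis. We claim that $s_n$ is a unit if and only if
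$$s_n\neq0\quad\text{and}\quad ds_n,\ s_n\theta_1,\ \dots,\ s_n\theta_r\ \text{ are linearly dependent over }k.$$
A unit clearly has these properties. Conversely, they imply that $ds_n/s_n$ is a combination of the $\theta_j$, and so has no poles on $\tilde Z$. In characteristic zero, this form has a pole along every component of $\tdiv(s_n)$. Hence $s_n$ is a unit.

The set of $n$ for which the forms are dependent is regular, by Lemma \ref{dep} applied to $\tilde Z$. So is the set of $n$ with $s_n=0$. Up to a negligible set, the difference of two regular sets is a finite union of progressions.
\end{proof}

On a curve, we can also let the intersection points move.

\begin{prop}\label{few}
Assume that $Z$ is a curve and that $\bigcup_n\varphi_n(Z)$ is dense. Suppose that $\{n\mid\#\varphi_n^{-1}(D)\leq M\}$ is not negligible. Then there is an $M'$ such that $\#\varphi_n^{-1}(D)\leq M'$ for almost all $n$ in a progression.
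\end{prop}

\begin{proof}
Let $B$ be the smooth projective model of $Z$, and let $g$ be its genus. Shrinking $Z$ changes the cardinalities by a bounded amount, so we may assume that $\varphi$ lifts to $\psi:Z\to\tilde X$. The function $s_n=s\circ\tilde f^n\circ\psi$ is regular on $Z$, with zero set $\varphi_{n+c}^{-1}(D)$. When $s_n\neq0$, the form $ds_n/s_n$ has simple poles, located exactly at the zeros and poles of $s_n$ on $B$.

Put $m=M+\#(B\setminus Z)$, and fix an effective divisor $A$ of degree $m+g$ on $B$. Choose bases $(b_i)$ of $H^0(\mathcal O_B(A))$ and $(\theta_j)$ of $H^0(\Omega^1_B(A))$. By Lemma \ref{dep}, the set $N$ of $n$ for which the forms $b_i\,ds_n$ and $s_n\theta_j$ are together linearly dependent is regular.

Suppose that $\#\varphi_{n+c}^{-1}(D)\leq M$. Then the polar divisor $E$ of $ds_n/s_n$ has degree at most $m$. By Riemann--Roch there is a nonzero $b\in H^0(\mathcal O_B(A-E))$, and $b\,ds_n/s_n\in H^0(\Omega^1_B(A))$. Thus $n\in N$. It follows that $N$ is not negligible, and so it contains a progression.

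Conversely, let $n\in N$ and $s_n\neq0$. Then $ds_n/s_n=\theta/b$ for some $\theta\in H^0(\Omega^1_B(A))$ and some nonzero $b\in H^0(\mathcal O_B(A))$. The poles of this form lie in the support of the effective divisor $\tdiv(b)+A$, so $s_n$ has at most $m+g$ zeros. By Lemma \ref{generic}, we have $s_n\neq0$ for almost all $n$.
\end{proof}

\subsection{The unit equation and the quotient}

We call an equation $u_1+\dots+u_t=0$ \textit{minimal} if $t\geq2$ and no nonempty proper subsum vanishes. We need the following consequence of the theorem of Brownawell--Masser \cite{BM} and Voloch \cite{Vol}. Here constants have degree zero.

\begin{thm}\label{unit}
Let $B$ be a smooth projective curve of genus $g$ over $k$, and let $u_1,\dots,u_t\in k(B)^*$ have all their zeros and poles in a finite set $S$. If $u_1+\dots+u_t=0$ is a minimal equation, then $\deg(u_i/u_j)\leq t^2(\#S+2g)$ for all $i,j$.
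\end{thm}

\begin{lemma}\label{unitZ}
Let $Z$ be a smooth variety, and fix $t$. The ratios $u_i/u_j$ which occur in minimal equations $u_1+\dots+u_t=0$ in units of $Z$ fall into finitely many classes modulo $k^*$.
\end{lemma}

\begin{proof}
We may assume that $\dim Z>0$. Let $\bar Z$ be a smooth projective compactification. Let $B\subset\bar Z$ be a general complete intersection curve, or $B=\bar Z$ if $Z$ is a curve. Then $B$ meets $Z$, and it meets each boundary divisor transversally at a point lying on no other one. So a unit of $Z$ is determined modulo $k^*$ by the divisor of its restriction to $B$. For the ratios in question, this divisor is supported on the finite set $B\setminus Z$, and its coefficients are bounded by Theorem \ref{unit}.
\end{proof}

\begin{prop}\label{function}
Assume that $\bigcup_n\varphi_n(Z)$ is dense, and that one of the following holds:
\begin{itemize}
\item[(a)] $Z$ is a curve, and $\{n\mid\#\varphi_n^{-1}(D)\leq M\}$ is not negligible for some $M$;
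\item[(b)] $\{n\mid\varphi_n^{-1}(D)=\emptyset\}$ is not negligible.
\end{itemize}
Then there are a progression $P$, a nonzero $R\in\mathbb Z[T]$, and $h\in k(X)^*$ with $\tdiv(h)=R(f^*)D$, with the following property. In case {\rm(a)}, the degree of $h\circ\varphi_n$ is at most a fixed constant for almost all $n\in P$. In case {\rm(b)}, the function $h\circ\varphi_n$ is constant for almost all $n\in P$.
\end{prop}

\begin{proof}
By Proposition \ref{few} in case (a), and by Theorem \ref{geom}(i) in case (b), there is a progression $P_0=\{n_0+aj\}$ such that $\varphi_n^{-1}(D)$ has bounded cardinality, respectively is empty, for almost all $n\in P_0$.

Lemma \ref{pic}, applied to $f^a$, gives a monic polynomial $Q$ and a function $q\in k(X)^*$ with $\tdiv(q)=Q((f^a)^*)D$. Put $d=\dim X$ and $q_i=q\circ f^{ai}$ for $0\leq i\leq d$. These $d+1$ functions satisfy a nontrivial polynomial relation
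\begin{equation}\label{relation}
\sum_{\mu\in J}c_\mu q^\mu=0,
\end{equation}
where $J$ is a finite set of multi-indices, $q^\mu=\prod_iq_i^{\mu_i}$, and $c_\mu\in k^*$. Let $H$ be the finite set of ratios $q^{\mu-\nu}$, for distinct $\mu,\nu\in J$. The divisor of such a ratio is $R(f^*)D$, where
$$R(T)=Q(T^a)\sum_i(\mu_i-\nu_i)T^{ai}\neq0.$$

All the $q_i$ are units outside $\bigcup_{j\leq d+\deg Q}f^{-aj}(D)$. The preimage of this set under $\varphi_n$ is $\bigcup_{j\leq d+\deg Q}\varphi_{n+aj}^{-1}(D)$. So for almost all $n\in P_0$, the functions $q_i\circ\varphi_n$ are defined and nonzero. In case (a) they have a bounded number of distinct zeros and poles on the projective model $B$ of $Z$, and in case (b) they are units on $Z$. For each such $n$, we pull back \eqref{relation} by $\varphi_n$ and choose a minimal vanishing subsum.

\textit{Case} (a). By Theorem \ref{unit}, there is an integer $m$ such that for almost all $n\in P_0$, some $h\in H$ satisfies $\deg(h\circ\varphi_n)\leq m$. Since $H$ is finite, one $h$ does so for a non-negligible set of $n$.

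Fix an effective divisor $A$ on $B$ of degree $m+g$, where $g$ is the genus, and a basis $(b_i)$ of $H^0(\mathcal O_B(A))$. If $y\in k(B)$ has degree at most $m$, then the functions $b_iy$ and $b_i$ are together linearly dependent, by Riemann--Roch. Conversely, such a dependence makes $y$ a ratio of two sections of $\mathcal O_B(A)$, so that $\deg y\leq m+g$. We apply Lemma \ref{dep} to $(X,f,\varphi,h)$ and this dependence. The regular set it provides is not negligible, so it contains a progression $P$. By Lemma \ref{generic}, we get $\deg(h\circ\varphi_n)\leq m+g$ for almost all $n\in P$.

\textit{Case} (b). By Lemma \ref{unitZ}, there are $h_0\in H$ and a unit $u$ of $Z$ such that $h_0\circ\varphi_n\in k^*u$ for a non-negligible set of $n$. We apply Lemmas \ref{dep} and \ref{generic} to the linear dependence of $h_0\circ\varphi_n$ and $u$. This gives a progression $P=\{n_1+a_1j\}$ such that $h_0\circ\varphi_n\in k^*u$ for almost all $n\in P$.

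Put $h=(h_0\circ f^{a_1})/h_0$. Then $h\circ\varphi_n$ is constant for almost all $n\in P$. If $\tdiv(h_0)=R_0(f^*)D$, then $h$ corresponds to the nonzero polynomial $R=(T^{a_1}-1)R_0$.
\end{proof}

One such function is enough to produce a quotient. Let $P$ be the progression of Proposition \ref{function}, and now write $a$ for its difference. In case (a), let $L$ be the set of $y\in k(X)$ for which there is a constant $m_y$ with $\deg(y\circ\varphi_n)\leq m_y$ for almost all $n\in P$. In case (b), let $L$ be the set of $y$ such that $y\circ\varphi_n$ is constant for almost all $n\in P$.

\begin{lemma}\label{field}
The set $L$ is a subfield of $k(X)$ containing $k$ and $h$. It is algebraically closed in $k(X)$, and $(f^a)^*L\subset L$.
\end{lemma}

\begin{proof}
By Lemma \ref{generic}, an algebraic identity among finitely many elements of $k(X)$ can be pulled back by $\varphi_n$ for almost all $n$. In case (b), it follows that $L$ is a field and is algebraically closed in $k(X)$, because $k$ is algebraically closed.

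In case (a), the degree of a sum or product is at most the sum of the degrees, and inversion preserves the degree. The polar divisor of a root of a monic polynomial is at most the sum of the polar divisors of the coefficients. This gives the same conclusion.

Finally, $(y\circ f^a)\circ\varphi_n=y\circ\varphi_{n+a}$ for almost all $n$, and $P+a\subset P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}(ii)]
Suppose that $\bigcup_{n\in I}\varphi_n^{-1}(D)$ is not dense for some non-negligible $I$. We replace $Z$ by the complement of the closure of this union. The set $\bigcup_n\varphi_n(Z)$ remains dense, and we are in case (b).

The field $L$ is finitely generated over $k$, say by $y_1,\dots,y_r$. Let $\pi=(1:y_1:\dots:y_r)$, and let $Y\subset\mathbb P^r$ be the closure of its image. The inclusion $(f^a)^*L\subset L$ defines $\bar f$, so $\pi$ is a quotient. It is adapted to $D$, because $h\in L$ and $\tdiv(h)\neq0$ by Lemma \ref{indep}. By the definition of $L$, the map $\pi\circ\varphi_n$ is constant for almost all $n\in P$.
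\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After shrinking $B_0$, we may assume that $\mathcal X$ is a smooth variety over $k$, and that the extension of $f$ is \'etale if $f$ is. We apply the preceding results to $\mathcal X$, the divisor $\mathcal D$, and the section $\varphi=x$. The union of the sections $x_n$ is dense in $\mathcal X$. The function $h$ of Proposition \ref{function} has divisor $R(f^*)D$ on the generic fiber $X$, and this divisor is nonzero by Lemma \ref{indep} over $K$.

(i) If the first alternative fails, we are in case (a) with $Z=B_0$. The $x_n$ are sections, so $K\subset L$. Generators of $L$ over $K$ define, as above, a quotient $\pi$ over $K$ which is adapted to $D$. The coordinates of $\pi(x_n)$ have bounded degree for almost all $n\in P$, so these points have bounded height.

(ii) If the first alternative fails for some $S$, we are in case (b) with $Z=B_0\setminus S$. We obtain a quotient $\mathcal X\dashrightarrow Y_0$ over $k$, with $k(Y_0)=L$, which is constant on $x_n$ for almost all $n\in P$. A nonconstant $t\in K$ is constant on no section. So $t\notin L$, and $t$ is transcendental over $L$ by Lemma \ref{field}. Hence $\mathcal X\dashrightarrow Y_0\times B$ is dominant, and its generic fiber over $B$ is the required quotient.
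\end{proof}

\begin{rem}
In Theorem \ref{main}, suppose that $f$ is \'etale, that it has no quotient with $0<\dim Y<\dim X$, and that the height of $x_n$ tends to infinity. Then $\omega(n)\to\infty$. Otherwise the field $L$ of case (a) would be all of $K(X)$, by Lemma \ref{field}, and infinitely many $x_n$ would have bounded height.
\end{rem}

\section{Divisors which avoid their iterates}

We now deduce Theorems \ref{return} and \ref{lonely}. For a prime divisor $D$ and $n\in\mathbb Z$, we write $D_n=\sigma^n(D)$.

\begin{proof}[Proof of Theorem \ref{return}]
The smooth locus of $X$ is $\sigma$-invariant, and it meets $D$ because $X$ is normal. We apply Theorem \ref{geom}(ii) to this locus, taking for $Z$ a smooth dense open subset of $D$ contained in it. The $D_n$ are pairwise distinct, so both density hypotheses hold. We get a quotient $\pi:X\dashrightarrow Y$ with $\dim Y>0$ which contracts infinitely many $D_n$ to points. By Lemma \ref{field}, we may take $L=k(Y)$ algebraically closed in $k(X)$.

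On some dense open subset of $X$, the fibers of $\pi$ have codimension $\dim Y$. All but finitely many $D_n$ meet this subset, so $\dim Y=1$. Let $C$ be the smooth projective model of $Y$. The fields $(\sigma^a)^*L\subset L$ have the same transcendence degree, and both are algebraically closed in $k(X)$. They are therefore equal, and $\pi\circ\sigma^a=\tau\circ\pi$ for an automorphism $\tau$ of $C$. Replacing $\pi$ by $\pi\circ\sigma^n$ for a suitable $n$, we may assume that $\pi$ contracts $D$. It then contracts $D_{aj}$ for every $j\in\mathbb Z$.

Let $\Gamma\subset X\times C$ be the closure of the graph of $\pi$. We view its fiber $\Gamma_c$ over $c\in C$ as a closed subset of $X$. The generic fiber of $\Gamma\to C$ is geometrically integral, so $\Gamma_c$ is an irreducible hypersurface for all but finitely many $c$. Each $D_{aj}$ lies in some $\Gamma_c$, and each $\Gamma_c$ contains only finitely many of them. We conclude that
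\begin{equation}\label{whole}
\text{all but finitely many of the $D_{aj}$ are whole fibers $\Gamma_c$.}
\end{equation}
In particular, $\tau$ has infinite order.

Suppose now that $I$ consists of all positive integers, and fix $m\in\mathbb Z$. Some dense open subset of $D_m$ misses $D_n$ for all $n<m$. By \eqref{whole}, it misses infinitely many fibers, so $\pi$ contracts $D_m$. Therefore $\pi\circ\sigma$ and $\pi\circ\sigma^{-1}$ contract infinitely many whole fibers of $\pi$, and the maps $(\pi,\pi\circ\sigma^{\pm1}):X\dashrightarrow C\times C$ are not dominant. So $(\sigma^{\pm1})^*L$ is algebraic over $L$, and hence contained in $L$. This shows that we can take $a=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lonely}]
If $\pi$, $\tau$ and $\Sigma$ exist, then $\tau^n(\Sigma)\cap\Sigma=\emptyset$ for $n\neq0$, so $D$ is lonely.

Conversely, let $D$ be lonely, and let $E$ be one of its components. Theorem \ref{return}, applied to $E$, gives $\pi:X\dashrightarrow\bar C$ and $\tau$ with $\pi\circ\sigma=\tau\circ\pi$. We keep the notation of its proof.

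As in \cite{BPS}, disjoint fibers and normality force $\pi$ to be a morphism. Indeed, $\Gamma\to X$ is proper and birational. By Zariski's main theorem, its fiber over a point of indeterminacy is all of $\bar C$. Such a point would lie on every $\Gamma_c$, whereas by \eqref{whole} two of the disjoint divisors $E_n$ are of this form.

Let $E'$ be any component of $D$. It misses $E_n$ for all $n\neq0$, and so it misses infinitely many fibers. Hence $\pi(E')$ is a point $c$. The divisors $E'_n\subset\pi^{-1}(\tau^n(c))$ are distinct, so the orbit of $c$ is infinite. Some fiber over this orbit is then irreducible, and after applying a power of $\sigma$ we find $E'=\pi^{-1}(c)$. Thus $D=\pi^{-1}(\Sigma)$ for a finite set $\Sigma$ of points with infinite orbits. These orbits are distinct because $D$ is lonely.

Finally, $C=\pi(X)$ is the complement of a finite $\tau$-invariant subset of $\bar C$. As $\tau$ has infinite order, $\bar C$ has genus at most one. The automorphism $\tau$ has no periodic point if the genus is one, and at most two if the genus is zero. This gives the list of curves.
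\end{proof}

\begin{rem}
Characteristic zero is needed in Theorems \ref{main} and \ref{geom}. In characteristic $p$, take $f(z)=tz$ on $\mathbb G_m$, with $D=\{1\}$ and $x=1$. Then $x_n$ is $\{0,1,\infty\}$-integral exactly when $n$ is a power of $p$. Our arguments leave three questions unanswered.
\begin{enumerate}
\item Can ``negligible'' be replaced by ``finite'' for ramified $f$? \'Etaleness enters only through Theorem \ref{DML}, so this would follow from the dynamical Mordell--Lang conjecture.
\item In the first alternative of Theorem \ref{main}(i), with $f$ \'etale, does $x_n$ meet $\mathcal D$ at a new place for every large $n$?
\item Does Theorem \ref{geom}(i) hold when $D$ is a closed subset of higher codimension?
\end{enumerate}
\end{rem}

\end{document}
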